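\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{example}[thm]{Example}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\gm}{\mathbb G_{\mathrm m}}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title[The zeta function of the discriminant]{Random curves on smooth surfaces, and the zeta function of the discriminant in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11S40, 11S15, 14G17, 14H20}
\keywords{Igusa zeta function, discriminant, wild ramification, blowup, vector field}

\begin{abstract}
The Igusa zeta function of a polynomial over $\F_q((t))$ is expected to be rational, but this is not known in general. We prove it for the discriminant of univariate polynomials, in every degree and every characteristic. The rational function is uniform in $q$, has an explicit denominator, and is computed by a finite recursion. As an application we determine which negative powers of the discriminant are integrable.
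\end{abstract}
\maketitle

A basic invariant of a polynomial $\Phi$ in $n$ variables over the ring of integers $O$ of a local field is its zeta function $\int_{O^n}|\Phi|^s$. It records the number of zeros of $\Phi$ modulo each power of the maximal ideal. In characteristic zero it is a rational function of $q^{-s}$, where $q$ is the order of the residue field. This was proved by Igusa using resolution of singularities, and again by Denef using cell decomposition. In characteristic $p$ neither tool is available and rationality is a long-standing open problem, known in special cases such as polynomials nondegenerate for their Newton polyhedron. See \cite{igusa}, \cite{denef}, \cite{zuniga} for background and references.

Now take $O=\F_q[[t]]$ and let $\Phi=\Delta$ be the discriminant of a monic polynomial $f$ of degree $n$, so that the integral is
\[
Z_n(s)=\int|\Delta(f)|^s\,df .
\]
If $p>n$ only tame extensions occur. Over $p$-adic fields the tame case was studied by Del Corso and Dvornicich \cite{dd} and by Yin \cite{yin}. Without the weight $|\Delta|^s$, the densities of splitting types were treated at all primes by G, Wei and Yin \cite{gwy}, by means of a resolution of the resultant. For $p=2$, where $\Delta$ is the square of a resultant, such a resolution also bears on $Z_n$. For $2<p\le n$ it does not, and the usual difficulties of characteristic $p$ are present. The Tschirnhaus substitution fails for a root of multiplicity $p$. Moreover the field $\F_q((t))$ has infinitely many separable extensions of degree $p$, with unbounded discriminant (cf.\ \cite{serre}), so the integral cannot be treated one extension at a time. As far as we know, the rationality of $Z_n$ has been open in this range, apart from small $n$.

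Our aim is to prove that $Z_n(s)$ is rational for all $n$ and $p$. We prove more, namely that the joint distribution of the index of the order $O[x]/(f)$ and the discriminant of its normalization has a rational generating function (Theorem \ref{main}). An application to the integrability of $|\Delta|^{-c}$, where the primes $2$ and $3$ turn out to be exceptional, is given in Corollary \ref{threshold}.

We do not resolve the discriminant. Instead we view $f$ as a random curve on the surface $\operatorname{Spec}O[x]$, and the valuation of $\Delta(f)$ as its order of tangency with the vector field $\partial_x$, and we blow up the surface. Only $p+2$ local types of vector field ever appear, and this yields a finite system of equations. Integration over spaces of plane curves comes from Campillo, Delgado and Gusein-Zade \cite{cdg}, and the use of a blowup to get functional equations for such integrals from Gorsky \cite{gorsky}, both over $\mathbb C$. The normal forms of vector fields and differentials on surfaces in characteristic $p$ go back to Rudakov and Shafarevich \cite{rs} and Giraud \cite{giraud}. What we need of these ideas is proved below.

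In \S\ref{curves} we describe how the measure on curves changes under a blowup. In \S\ref{local} we prove the result near a point, for each of the $p+2$ vector fields. In \S\ref{general} we put the points together.

Throughout, $k$ is a finite field with $q$ elements and characteristic $p$, and Haar measures on compact groups have total mass $1$.

\section{Random curves through a point}\label{curves}

Let $R=k[[X,Y]]$, with maximal ideal $\m$. A \emph{curve} is a nonzero principal ideal $C=(g)$ of $R$; the unit ideal is the empty curve. We write $(g\cdot h)=\dim_kR/(g,h)$, which may be infinite. Define a measure on curves by
\[
\mu(\mathcal A)=\frac{\operatorname{vol}\{g\in R:(g)\in\mathcal A\}}{1-q^{-1}},
\]
where vol is Haar measure on $R$. It does not depend on the coordinates, and the empty curve has mass $1$.

\begin{lem}\label{cylinder}
Suppose that $(g\cdot X)=i<\infty$, and let $N\ge1$. The set of curves $(h)$ with $(h,X^N)=(g,X^N)$ has mass $q^{-iN}$.
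\end{lem}
\begin{proof}
In $R/(X^N)$ the element $g$ is a nonzerodivisor and generates an ideal of index $q^{iN}$. The generators of this ideal are the unit multiples of $g$, and they make up a fraction $1-q^{-1}$ of it.
\end{proof}

Next let $S$ be a regular $2$-dimensional $k$-scheme and $E\subset S$ a divisor isomorphic to $\A^1_k$ or $\PP^1_k$. At a closed point $P\in E$ the completed local ring of $S$ has the form $k(P)[[X,Y]]$, with $X$ an equation for $E$. Invariants at $P$ will always be computed over $k(P)$. A \emph{germ of degree $m$ along $E$} is a collection of curves $C_P$, one at each $P$, almost all empty, such that
\[
\sum_P\deg P\,(C_P\cdot E)=m .
\]
The measures $\mu$ at the various points define a product measure $\mu_E$ on germs.

A germ cuts out a finite subscheme of the thickening $NE$, which we call its \emph{trace}. The set of germs with a given trace will be called a \emph{cylinder}. By Lemma \ref{cylinder}, each cylinder of degree $m$ and level $N$ has mass $q^{-mN}$. Taking $N=1$, we see that the total mass in degree $m$ is $q^{-m}$ times the number of effective divisors of degree $m$ on $E$. By Weierstrass preparation the germs of degree $m$ form a profinite space, with the cylinders as a basis of open sets. So a measure on this space is determined by its values on cylinders. The functions integrated below are Borel, being locally constant on the open set where they are nonzero.

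\begin{prop}\label{measure}
\textup{(i)} Let $S=\operatorname{Spec}k[[t]][x]$ and $E=\{t=0\}$. The map sending $f$ to its germ along $E$ carries Haar measure on monic polynomials of degree $n$ to the restriction of $\mu_E$ to degree $n$.

\textup{(ii)} Let $S$ be the blowup of $\operatorname{Spec}R$ at $\m$, with exceptional curve $E$. Proper transform carries the restriction of $\mu$ to curves of multiplicity $m$ to the restriction of $q^{-m(m+1)/2}\mu_E$ to degree $m$.
\end{prop}
\begin{proof}
The total masses agree. In (i) both are $1$, and in (ii) both are
\[
q^{-m(m+1)/2}\,\frac{1-q^{-m-1}}{1-q^{-1}} .
\]
It is therefore enough to check that each cylinder which meets the image has a preimage of the asserted mass; it then follows that every cylinder meets the image.

In (i), giving the trace on $NE$ amounts to giving $f$ modulo $t^N$, so the preimage has mass $q^{-nN}$.

In (ii), an element $g$ of multiplicity $m$ is a section of $\OO_S(-mE)$, whose divisor is the proper transform. We have
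\[
H^0(NE,\OO(-mE))=\m^m/\m^{m+N},\qquad H^0(NE,\OO)=R/\m^N .
\]
Hence two such elements have the same trace if and only if their classes in $\m^m/\m^{m+N}$ differ by a unit of $R/\m^N$. The units act freely on these classes, because the graded ring of $R$ is a domain. There are $(1-q^{-1})q^{N(N+1)/2}$ units, and each class has volume $q^{-(m+N)(m+N+1)/2}$. So the preimage has mass $q^{-m(m+1)/2-mN}$, as required.
\end{proof}

Integrals against $\mu_E$ are coefficients of Euler products, for which we fix some notation. Suppose we are given series $F_i=F_i(q;V,T)$ in two variables $V,T$, for all $i\geq0$ and all powers $q$ of $p$, with $F_0=1$. Put $F_i^{(e)}=F_i(q^e;V^e,T^e)$. For $U=\A^1$, $\gm$ or $\PP^1$ define $F[U]_m$ by
\[
\sum_{m\ge0}F[U]_m\,u^m=\prod_{P\in U}\ \sum_{i\ge0}F_i^{(\deg P)}u^{i\deg P},
\]
the product being over closed points. The number of closed points of a given degree is a polynomial in $q$ with rational coefficients. Hence for $m\ge 1$
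\begin{equation}\label{euler}
F[U]_m=|U(k)|\,F_m+\Psi_m ,
\end{equation}
where $\Psi_m$ is a universal polynomial over $\mathbb Q$ in $q$ and in the $F_i^{(e)}$ with $i<m$ and $ie\le m$.

\section{Near a monomial vector field}\label{local}

For a continuous derivation $\theta$ of $R$ and a curve $C=(g)$, put
\[
\tau_\theta(C)=(g\cdot\theta g).
\]
This number does not change if $g$ or $\theta$ is multiplied by a unit. If it is finite then $C$ is reduced, and we let $\delta(C)$ be the colength of $R/(g)$ in its normalization. The \emph{weight} of $C$ is
\[
\wt_\theta(C)=V^{\delta(C)}\,T^{\tau_\theta(C)-2\delta(C)}
\]
if $\tau_\theta(C)$ is finite, and $0$ otherwise. We use the following $p+2$ derivations:
\[
\partial=\partial_Y,\qquad
\theta_\lambda=X\partial_X+\lambda Y\partial_Y\quad(\lambda\in\F_p),\qquad
\theta_\infty=Y\partial_Y .
\]

Blow up $\m$. On the exceptional curve $E=\PP^1$ there is the point $0$, with coordinates $(X,Y/X)$, and the point $\infty$, with coordinates $(X/Y,Y)$. The remaining points form $\gm$. Let $\eta$ be a local equation of $E$, namely $Y$ at $\infty$ and $X$ elsewhere. Set
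\[
\tilde\theta=\eta\,\partial,\ \ \epsilon=0\quad\text{if }\theta=\partial;\qquad
\tilde\theta=\theta,\ \ \epsilon=1\quad\text{if }\theta=\theta_\lambda .
\]

\begin{prop}\label{blowup}
\textup{(i)} Up to a unit, $\tilde\theta$ has the following form at the points of $E$:
\[
\begin{array}{c|ccc}
\theta&\text{at }0&\text{at }P\in\gm&\text{at }\infty\\ \hline
\partial&\partial&\partial&\theta_{-1}\\
\theta_\lambda,\ \lambda\ne1&\theta_{\lambda-1}&\partial&\theta_{\lambda/(1-\lambda)}\\
\theta_1&\theta_0&\theta_0&\theta_\infty
\end{array}
\]
At $0$ and $\infty$ the coordinates are those given above. At $P\in\gm$ they are suitable coordinates of which the first is an equation for $E$.

\textup{(ii)} If $C$ has multiplicity $m\ge1$ and proper transform $(\tilde C_P)$, then
\[
\wt_\theta(C)=V^{m(m-1)/2}\,T^{\epsilon m}\prod_{P\in E}\wt_{\tilde\theta}(\tilde C_P)^{\deg P}.
\]
\end{prop}
\begin{proof}
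(i) Write $W=Y/X$. If $\theta=\alpha X\partial_X+\beta Y\partial_Y$ with $\alpha,\beta\in\F_p$ and $\lambda=\beta/\alpha$, then
\[
\theta W=(\beta-\alpha)W,\qquad\theta(W^{-1})=(\alpha-\beta)W^{-1}.
\]
This gives the entries at $0$ and $\infty$ in the last two rows. Let $P\in\gm$, and let $c\in k(P)^\times$ be the value of $W$ there. Any derivation kills the perfect field $k(P)$. If $\beta=\alpha$, then $\theta=\alpha\theta_0$ in the coordinates $(X,W-c)$. If $\beta\ne\alpha$, choose an integer $\nu$ with $\alpha+\nu(\beta-\alpha)=0$ in $\F_p$, and use the coordinates $(XW^\nu,W-c)$. Then $\theta$ kills the first coordinate and takes the second to a unit, so it is a unit times $\partial$.

For the first row, note that $X\partial_Y$ kills $X$ and takes $W$ to $1$. At $\infty$ we have $\tilde\theta=Y\partial_Y$, which is the case $(\alpha,\beta)=(0,1)$ just computed.

(ii) Let $C=(g)$ and $\tilde g=g/\eta^m$. We use Noether's formulas. For reduced $C$, and for any $h\in\m^{m'}$ respectively, they read
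\begin{align*}
\delta(C)&=m(m-1)/2+\sum_P\deg P\ \delta(\tilde C_P),\\
(g\cdot h)&=mm'+\sum_P\deg P\ (\tilde g\cdot h/\eta^{m'})_P .
\end{align*}
The second is usually stated with $m'$ equal to the multiplicity of $h$. It holds for smaller $m'$ too, because the proper transform of $C$ has degree $m$ along $E$.

Take $h=\theta g$ and $m'=m-1+\epsilon$. In all cases $\tilde\theta\eta\in(\eta)$, so
\[
h/\eta^{m'}=\tilde\theta(\eta^m\tilde g)/\eta^m\equiv\tilde\theta\tilde g\pmod{\tilde g}.
\]
Therefore
\[
\tau_\theta(C)=m(m-1+\epsilon)+\sum_P\deg P\ \tau_{\tilde\theta}(\tilde C_P),
\]
where both sides may be infinite. Together with the formula for $\delta$, this proves (ii).
\end{proof}

Induction on $\delta$ now shows that $\tau_\theta\ge2\delta$ for our derivations. So the following integrals are power series in $V$ and $T$ with nonnegative coefficients:
\begin{gather*}
D_i=\int_{(C\cdot X)=i}\wt_\partial\,d\mu,\qquad
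L^\lambda_i=\int_{(C\cdot X)=i}\wt_{\theta_\lambda}\,d\mu,\\
L^\lambda_{r,s}=\int_{(C\cdot X)=r,\ (C\cdot Y)=s}\wt_{\theta_\lambda}\,d\mu .
\end{gather*}
We have $D_0=L_0^\lambda=L^\lambda_{0,0}=1$, and $L^\lambda_{r,s}=0$ if exactly one of $r,s$ is zero. Also $D_1=q^{-1}$, since a curve with $(C\cdot X)=1$ has weight $1$ for $\partial$.

Put
\[
w_m=q^{-m(m+1)/2}V^{m(m-1)/2},
\]
and let $F^\lambda$ denote the sequence $(D_i)$ if $\lambda\ne1$ and the sequence $(L_i^0)$ if $\lambda=1$. A curve $C$ of multiplicity $m$ satisfies
\[
(C\cdot X)=m+(\tilde C_\infty\cdot X/Y),\qquad (C\cdot Y)=m+(\tilde C_0\cdot Y/X).
\]
Sort the curves by $m$ and by the degrees $h,h',l$ of the parts of the proper transform lying at $\infty$, at $0$ and on $\gm$. In the case of $\partial$, count the point $0$ together with $\gm$. Propositions \ref{measure}(ii) and \ref{blowup} then give, for $i,r,s\ge1$,
\begin{align}
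D_i&=\sum_{m=1}^iw_m\sum_{h+l=m}L^{-1}_{i-m,h}\ D[\A^1]_l,\label{rD}\\
L^\lambda_i&=\sum_{m=1}^iw_mT^m\sum_{h+h'+l=m}L^{\lambda/(1-\lambda)}_{i-m,h}\ L^{\lambda-1}_{h'}\ F^\lambda[\gm]_l,\label{rL}\\
L^\lambda_{r,s}&=\sum_{m=1}^{\min(r,s)}w_mT^m\sum_{h+h'+l=m}L^{\lambda/(1-\lambda)}_{r-m,h}\ L^{\lambda-1}_{h',s-m}\ F^\lambda[\gm]_l.\label{rLL}
\end{align}
Here the superscripts are points of $\PP^1(\F_p)$, not exponents.

To solve these equations, set
\[
x_i=q\,w_i,\qquad y_i=q\,(w_iT^i)^p .
\]
Treating $q$ as an indeterminate, let $\RR_n$ be the ring obtained from $\mathbb Q[q^{\pm1},V,T]$ by inverting
\[
1-x_i^e\quad(i\ge2,\ ie\le n)\qquad\text{and}\qquad1-y_i^e\quad(i\ge1,\ pie\le n),
\]
where $e\ge1$. These polynomials have constant term $1$ in $V,T$. We say that a series depending on $k$ \emph{lies in} $\RR_n$ if a single element of $\RR_n$ expands to it for every finite field $k$ of characteristic $p$. The rings $\RR_n$ increase with $n$, and if $F$ lies in $\RR_n$ then $F^{(e)}$ lies in $\RR_{ne}$.

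\begin{prop}\label{localprop}
For all $i\ge0$ and $\lambda\in\F_p$, the series $D_i$ lies in $\RR_i$ and the series $L_i^\lambda$ lies in $\RR_{pi}$.
\end{prop}
\begin{proof}
We use induction on $i$, so let $i\ge1$ and assume the result for smaller indices. By \eqref{euler}, for $l<i$ we have $D[U]_l\in\RR_l$ and $L^0[U]_l\in\RR_{pl}$. The same holds for $l=i$ once the term $|U(k)|D_i$, respectively $|U(k)|L_i^0$, is removed.

We begin with the series having two indices. Suppose $\min(r,s)<i$. We claim that
\begin{enumerate}
\item[(a)] $L^\lambda_{r,s}\in\RR_{p\min(r,s)}$ for every $\lambda\in\PP^1(\F_p)$;
\item[(b)] $L^{-a/b}_{r,s}\in\RR_{ar+bs}$ for all positive integers $a,b$ not both divisible by $p$.
\end{enumerate}
Both statements are clear if $rs=0$, and we argue by induction on $r+s$. In \eqref{rLL} the pairs $(r-m,h)$ and $(h',s-m)$ have sum less than $r+s$. The integers $h,h',l$ are at most $m\le\min(r,s)$. This proves (a).

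For (b), let $\lambda=-a/b$. Then
\[
\frac{\lambda}{1-\lambda}=-\frac a{a+b},\qquad\lambda-1=-\frac{a+b}b,
\]
and $\lambda=1$ exactly when $p$ divides $a+b$. Hence the three factors of a term of \eqref{rLL} lie in the rings with indices
\[
a(r-m)+(a+b)h,\qquad(a+b)h'+b(s-m),\qquad(a+b)l .
\]
These indices are nonnegative and add up to $ar+bs$, which proves (b).

Now we treat $D_i$. We know $D_1$, so let $i\ge2$. By (b) with $a=b=1$, the factors $L^{-1}_{i-m,h}$ in \eqref{rD} lie in $\RR_{i-m+h}\subset\RR_i$. On the right-hand side $D_i$ occurs only for $m=l=i$, with coefficient $qw_i=x_i$. Thus $(1-x_i)D_i\in\RR_i$, and so $D_i\in\RR_i$.

Finally we treat $L_i^\lambda$. Put $z=w_iT^i$. By (a) and what we have just proved, the only terms of \eqref{rL} not yet known to lie in $\RR_{pi}$ are $zL_i^{\lambda-1}$ and, when $\lambda=1$, the term $z(q-1)L_i^0$. So modulo the additive group $\RR_{pi}$ we have
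\[
L_i^\lambda\equiv zL_i^{\lambda-1}\quad(\lambda\in\F_p,\ \lambda\ne1),\qquad L_i^1\equiv qzL_i^0 .
\]
Going once around $\F_p$ gives
\[
L_i^0\equiv zL_i^{-1}\equiv\dots\equiv z^{p-1}L_i^1\equiv qz^pL_i^0=y_iL_i^0 .
\]
Therefore $L_i^0\in\RR_{pi}$, and then so are $L_i^1,\dots,L_i^{p-1}$ in turn.
\end{proof}

\section{The discriminant: general case}\label{general}

We come to the main result. Let $O=k[[t]]$, with valuation $v$ and absolute value $q^{-v}$. Let $f\in O[x]$ be monic of degree $n$ with $\Delta(f)\ne0$; the remaining $f$ form a set of measure zero. Let $\delta(f)$ be the colength of $O[x]/(f)$ in its normalization, and let $d(f)$ be the valuation of the discriminant of that normalization over $O$. Thus
\[
v(\Delta(f))=2\delta(f)+d(f).
\]
Set
\[
\mathcal Z_n(V,T)=\int V^{\delta(f)}T^{d(f)}\,df ,
\]
so that $Z_n(s)=\mathcal Z_n(q^{-2s},q^{-s})$ for $\operatorname{Re}s>0$.

\begin{thm}\label{main}
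For every $n\ge1$ and every prime $p$, the series $\mathcal Z_n$ equals $D[\A^1]_n$ and lies in $\RR_n$. In particular $Z_n(s)$ is a rational function of $q$ and $T=q^{-s}$, depending only on $n$ and $p$. Its denominator is a product of a power of $q$ and factors of the form
\begin{align*}
&1-\bigl(q^{1-i(i+1)/2}\,T^{i(i-1)}\bigr)^e&&(i\ge2,\ ie\le n),\\
&1-\bigl(q^{1-pi(i+1)/2}\,T^{pi^2}\bigr)^e&&(i\ge1,\ pie\le n).
\end{align*}
\end{thm}
\begin{proof}
Up to sign, $\Delta(f)$ is the determinant of multiplication by $\partial_xf$ on $O[x]/(f)$. Hence
\[
v(\Delta(f))=\dim_kO[x]/(f,\partial_xf).
\]
The ring $O[x]/(f)$ is the product of its completions at closed points $P$ of $E=\{t=0\}$. At such a point take the coordinates $(t,x-c)$, where $c\in k(P)$ is the value of $x$. In these coordinates $\partial_x$ is the derivation $\partial$. So if $(C_P)$ is the germ of $f$ along $E$, then
\[
V^{\delta(f)}T^{d(f)}=\prod_P\wt_\partial(C_P)^{\deg P}.
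\]
By Proposition \ref{measure}(i), the integral of this product is $D[\A^1]_n$. It lies in $\RR_n$ by Proposition \ref{localprop} and \eqref{euler}. The last assertion follows on putting $V=T^2$ in $x_i$ and $y_i$.
\end{proof}

\begin{example}
Let $n=p=3$ and $V=T^2$. Write $z=T/q$ and $\kappa=1-q^{-1}$. The recursion gives
\[
D_2=\frac{\kappa z}{q(1-z)},\qquad L^0_1=\frac{\kappa(z+z^2)}{1-qz^3},\qquad L^{-1}_{1,1}=\kappa z ,
\]
and $L^{-1}_{2,1}=L^{-1}_{1,2}=B$, where $B=(q-1)z^2L_1^0$. Then
\[
qD_3=B+z^2(\kappa z+B)+qz^6Z_3,\qquad Z_3=qD_3+(q-1)D_2+\kappa ,
\]
whence
\[
Z_3=\frac{\kappa\,(1-z/q)}{(1-z)(1-qz^3)} .
\]
This agrees with direct integration of $\Delta=a^2b^2-b^3-a^3c$. The factor $1-qz^6$ has cancelled, so the denominator in the theorem need not be minimal.
\end{example}

\begin{remarks}
(i) Let $N_j$ be the number of monic $f$ of degree $n$ over $k[t]/(t^j)$ with $\Delta(f)=0$. Then $\sum_jN_j(q^{-n}T)^j=(1-TZ_n)/(1-T)$. Hence the $N_j$ satisfy a linear recurrence with constant coefficients.

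(ii) The theorem extends to the discriminant of binary forms of degree $n$. A primitive form defines a germ along the special fibre of $\PP^1_O$. Its trace of level $N$ determines the form modulo $t^N$ up to a unit. As in Proposition \ref{measure}, Haar measure therefore goes over to $(1-q^{-1})\mu_E$. The valuation of the discriminant is again the sum of the local contributions, as one sees by reducing to the monic case after an unramified extension. By homogeneity, the zeta function is
\[
\frac{1-q^{-1}}{1-q^{-n-1}T^{2n-2}}\ D[\PP^1]_n\Big|_{V=T^2}.
\]

(iii) The same proof gives the rationality of
\[
\int\prod_a|\Delta(f_a)|^{s_a}\prod_{a<b}|\operatorname{Res}(f_a,f_b)|^{s_{ab}}
\]
over any finite number of independent monic polynomials. One works with tuples of curves, and includes a factor $W_{ab}^{(C_a\cdot C_b)}$ in the weight. All indices in \eqref{rD}--\eqref{rLL} become vectors. By Noether's formula, $w_m$ is replaced by the product of the $w_{m_a}$ and the $W_{ab}^{m_am_b}$. The inductions are then on the sum of the entries.

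(iv) We have not treated twists by a multiplicative character. Nor does the proof produce a log resolution of $\Delta$, or say anything about the rationality problem for an arbitrary polynomial.
\end{remarks}

Over $\mathbb C$ the log canonical threshold of the discriminant is $\frac12+\frac1n$. Theorem \ref{main} is precise enough to give the corresponding integrability statement in every characteristic.

\begin{cor}\label{threshold}
Let $n\ge2$ and let $c$ be real. The function $|\Delta|^{-c}$ is integrable on the monic polynomials of degree $n$ over $\F_q[[t]]$ if and only if $c<\gamma$, where
\[
\gamma=\begin{cases}
1/2&\text{if }p=2,\\
2/3&\text{if }p=3\text{ and }3\le n\le5,\\
1/2+1/n&\text{otherwise.}
\end{cases}
\]
\end{cor}
\begin{proof}
Note that $\gamma$ is $\frac12+\frac1n$ if $n<p$, and the smaller of $\frac12+\frac1n$ and $1-\frac1p$ if $n\ge p$. By Theorem \ref{main}, the real part of a pole of $Z_n$ is the negative of one of the numbers
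\[
\frac12+\frac1i\quad(2\le i\le n),\qquad\frac12+\frac1{2i}-\frac1{pi^2}\quad(1\le i\le n/p).
\]
Consider the second list. For $i=1$ the number is $1-\frac1p$. For $i\ge2$ it is at least $\frac12$. If moreover $p\ge3$, then $(p-2)i\ge2$, so it is at least $\frac12+\frac1{pi}\ge\frac12+\frac1n$. Thus all these numbers are at least $\gamma$. The power series $\mathcal Z_n(T^2,T)$ therefore converges for $|T|<q^\gamma$, which proves integrability for $c<\gamma$.

For the converse, put $T=q^c$ and $V=T^2$. All our identities remain valid in $[0,\infty]$, and it suffices to prove divergence at the two critical values of $c$.

If $c=\frac12+\frac1n$ then $x_n=1$. So \eqref{rD} says that $D_n$ is at least $D_n$ plus the term with $m=1$. That term is positive, since it is the contribution of the Eisenstein polynomials. Hence $D_n=\infty$, and $\mathcal Z_n\ge qD_n=\infty$.

Now let $n\ge p$ and $c=1-\frac1p$. For $j\ge1$ consider the polynomials $x^p+a_{p-1}x^{p-1}+\dots+a_0$ with
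\[
v(a_0)=1,\qquad v(a_1)=j,\qquad v(a_2),\dots,v(a_{p-1})\ge j .
\]
They have $v(\Delta)=pj$ and form a set of measure $(1-q^{-1})^2q^{-1-(p-1)j}$. Each $j$ thus contributes the same positive amount to $D_p$, so $D_p=\infty$. This settles the case $n=p$. If $n>p$, choose a closed point of $\gm$ of degree $n-p$. Together with the point $0$, it contributes $q^{p-n}D_p$ to $D[\A^1]_n$, so again $\mathcal Z_n=\infty$.
\end{proof}

\end{document}
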